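\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\fixp}{\curlywedge}
\newcommand{\pp}{\mathbin{|}}
\newcommand{\eqq}{\approx^{?}}
\newcommand{\Swap}{\mathsf{Swap}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Gc}{\mathsf{Gc}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\fn}{\mathtt{fn}}
\newcommand{\net}{\mathtt{net}}
\newcommand{\gr}{\mathtt{gr}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{On Nominal Unification and Structural Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
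We prove that nominal unification modulo the structural congruence of the $\pi$-calculus is undecidable, even for one permutation fixed-point constraint in one variable. The theorem holds, with or without replication, for every equivalence that contains the basic laws of parallel composition and restriction and is contained in strong trace equivalence. We then classify the sixteen theories obtained by adding some of Milner's four structural laws to the commutative monoid laws. Unification is undecidable if the theory contains the replication law, or both scope extrusion and commutation of restrictions, and it is decidable otherwise. The method also shows that unification is undecidable for first-order formulas modulo the prenex laws for conjunction, and for recursive let with a single environment variable.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the decidability of nominal unification modulo the structural laws of the $\pi$-calculus. We show that the problem is undecidable for the standard structural congruence, and we identify the combinations of laws for which it is decidable.

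Nominal terms~\cite{UPG04} represent object-level names by atoms and rename them by permutations, which are suspended on variables. In the presence of equational axioms, a permutation may fix a term while moving its free atoms. For this reason Ayala-Rinc\'on, Fern\'andez and Nantes-Sobrinho~\cite{AFN20} take the fixed-point constraint $\pi\fixp t$ as primitive. They obtain a finitary unification algorithm modulo commutativity, and propose to extend the approach to other theories, to rewriting modulo, and to recursive let.

The motivating languages for this programme are first-order logic and the $\pi$-calculus~\cite{CFN25}. In both, some axioms concern the binder itself. Milner's structural congruence~\cite{Mil92} makes parallel composition a commutative monoid with unit $0$, and adds four laws:
\[
\begin{array}{ll@{\qquad}ll}
(\Swap)& \nu x.\nu y.P\equiv\nu y.\nu x.P & (\Gc)& \nu x.0\equiv 0\\[.5ex]
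(\Ext)& \nu x.(P\pp Q)\equiv P\pp\nu x.Q\ \text{ if } x\notin\fn(P) & (\Rep)& {!P}\equiv P\pp{!P}.
\end{array}
\]
The laws $\Swap$ and $\Ext$ allow a small equation to describe a symmetry of arbitrarily many bound atoms. For example, let $N=\bar ba.0\pp\bar ad.0\pp\nu a.X$ and consider
\[
\nu b.\nu d.N\ \eqq\ (a\ d)\cdot\nu a.\nu b.N .
\]
Read $\bar xy.0$ as an edge from $x$ to $y$. The two sides describe the same graph, rooted at $a$ on the left and at $d$ on the right. Every path from $d$ to $b$ through restricted atoms is a solution for $X$, because it closes a cycle and a cycle can be rotated. With several such equations, cycles are replaced by Cayley graphs of finite groups that satisfy prescribed relations.

We obtain the following results.
\begin{itemize}
\item Unification is undecidable modulo \emph{every} equivalence that contains the monoid laws, $\Swap$ and $\Ext$, and preserves sequences of outputs (Theorem~\ref{thm:main}). This range includes structural congruence, its extension in~\cite{EG99}, and strong bisimilarity. One fixed-point constraint in one variable suffices, and replication may be removed from the language. Fixed-point contexts do not give finite complete sets of solutions either (Observation~\ref{obs:infinite}).
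\item Modulo the monoid laws and a set $L$ of the four laws, unification is decidable if and only if $\Rep\notin L$ and $\{\Swap,\Ext\}\not\subseteq L$. We also find the least number of atoms needed in each undecidable case (Theorem~\ref{thm:class}).
\item Unification is undecidable for recursive let with one environment variable, and for first-order formulas modulo the prenex laws for conjunction (Section~\ref{sec:other}).
\end{itemize}

\medskip
\paragraph{\bf Related Work}
Nominal unification modulo commutativity is studied in~\cite{ACFN17,AFN20,CFN25}, nominal $\mathsf{AC}$-matching in~\cite{AFSKN23}, and the semantics of fixed-point constraints in~\cite{CFN24}. The axioms in these unification and matching algorithms do not involve binders. Work on structural congruence has concentrated on checking equality~\cite{EG99,KM09,SRS13}; without replication, that problem is equivalent to graph isomorphism~\cite{KM09}. Equations between processes with the unknown on one side go back to Parrow~\cite{Par89}. We know of no earlier decidability or undecidability result for unification modulo structural congruence. For recursive let, Schmidt-Schau\ss{} et al.~\cite{SKLV16} solve unification with explicit environments. Schmidt-Schau\ss{} and Kutz~\cite{SK20} add environment variables that occur at most once, and expect repeated occurrences to be much harder.

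Our main reduction starts from Slobodskoi's theorem on finite groups~\cite{Slo81}. Guessing a finite fragment of a finite quotient is an idea also used by Bridson and Wilton~\cite{BW17}, and recognising Cayley graphs by their automorphisms goes back to Sabidussi~\cite{Sab58}. For replication we encode Hilbert's tenth problem, as Goldfarb~\cite{Gol81} did for second-order unification. Our decision procedure counts summands as in Stickel's algorithm~\cite{Sti81}, and replaces irrelevant subterms as in combination methods~\cite{BS96}. Its base case $L=\emptyset$ is close to the theorem of Boudet and Contejean on $\mathsf{AC}$-unification of higher-order patterns~\cite{BC97}, and we claim no novelty for that case.

\medskip
\paragraph{\bf Overview}
Section~\ref{sec:prelim} fixes the language and two invariants of processes. Section~\ref{sec:ext} proves undecidability in the presence of $\Swap$ and $\Ext$, and Section~\ref{sec:rep} in the presence of $\Rep$. Section~\ref{sec:dec} decides the remaining cases. Section~\ref{sec:concl} lists open questions.

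\section{Preliminaries}\label{sec:prelim}

We assume countably infinite sets of atoms and of variables $X,Y,Z,\ldots$. The letters $a,b,c,d$ denote different atoms, whereas $x,y$ denote arbitrary atoms. Permutations move finitely many atoms, and $(x\ x)$ is the identity.

\subsection{Processes and unification problems}

\begin{defi}[Process grammar]
Terms and prefixes are given by
\[
t::=\pi\cdot X\ \ \big|\ \ 0\ \ \big|\ \ (t\pp t')\ \ \big|\ \ \nu x.t\ \ \big|\ \ {!t}\ \ \big|\ \ \alpha.t
\qquad\qquad
\alpha::=\tau\ \ \big|\ \ \bar xy\ \ \big|\ \ x(y).
\]
A \emph{process} is a term without variables. An output $\bar xy$ has \emph{subject} $x$ and \emph{object} $y$.
\end{defi}

These are sorted nominal terms, in which $\nu x.t$ abstracts $x$ and $x(y).t$ abstracts $y$. Permutations act on all atoms of a term and are suspended on variables. Substitution may capture atoms, and $(\pi\cdot t)\theta=\pi\cdot(t\theta)$. We write $\fn(P)$ for the free atoms of $P$, $\prod$ for iterated parallel composition, and $\nu B.t$ for the restriction of a finite set $B$ of atoms in some order. A restriction $\nu x.P$ is \emph{vacuous} if $x\notin\fn(P)$.

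For $L\subseteq\{\Swap,\Ext,\Gc,\Rep\}$, let $\equiv_L$ be the least congruence on processes that contains $\alpha$-conversion, the commutative monoid laws for $(\pp,0)$, and the laws in $L$. It is equivariant and preserves free atoms. We write $\equiv$ when $L$ contains all four laws, and $\equiv_0$ when $L=\{\Swap,\Ext\}$.

\begin{defi}[Solution]
A \emph{problem} is a finite set of equations $u\eqq t$. The \emph{fixed-point constraint} $\pi\fixp^? t$ is the equation $\pi\cdot t\eqq t$. A \emph{solution modulo} an equivalence $\approx$ is a substitution $\theta$ of processes for variables such that $u\theta\approx t\theta$ for every equation. The \emph{atoms of a problem} are all those that occur in it: free, bound, or in a permutation.
\end{defi}

In~\cite{UPG04,AFN20} a solution is a pair $\langle\Upsilon,\sigma\rangle$ of a freshness or fixed-point context and a substitution. Since $0$ satisfies every constraint in such a context, sending the remaining variables to $0$ gives a solution in our sense. Solvability is therefore the same in any proof system that is sound for ground instances and derives the true ground equations.

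\subsection{Nets and traces}

A \emph{thread} is a process $\alpha.P$ or $!P$. Two threads are \emph{alike} if, up to $\alpha$-conversion, they are $\alpha.P$ and $\alpha.P'$, or $!P$ and $!P'$, with $P\equiv P'$. After its restricted atoms are renamed apart, a process $P$ is built from threads by $0$, $\pp$ and $\nu$. The multiset of these threads is $\net(P)$, and the restricted atoms are called \emph{private}. Nets are identified up to renaming of private atoms and replacement of threads by alike ones. An \emph{unfolding} of a net that contains $!R$ adds $\net(R)$ to it, with new private atoms.

\begin{lem}[Nets]\label{lem:net}
If $P\equiv_L Q$, then $\net(P)$ and $\net(Q)$ are connected by unfoldings and inverse unfoldings. They are equal if $\Rep\notin L$, or if no thread of $\net(P)$ is a replication.
\end{lem}

\begin{proof}
Consider one use of a law or of $\alpha$-conversion. Inside the body of a thread, it replaces the thread by an alike one. Elsewhere, $\Rep$ is an unfolding or its inverse, and the other laws only rearrange $0$, $\pp$ and $\nu$, or rename bound atoms. A replication is present both before and after an unfolding.
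\end{proof}

The second invariant is essentially the multiset semantics used in~\cite{EG99}. In a process $P$, replace every subterm $!R$ by countably many copies of $R$, and rename all bound atoms apart. The \emph{forest} of $P$ has the occurrences of prefixes as nodes, each being a child of the nearest prefix above it. Restricted atoms are again called private. Every law preserves the forest, up to isomorphism and renaming of bound atoms.

\begin{defi}[Runs and explorations]
A \emph{run} of $P$ is a finite sequence of distinct output nodes of its forest such that:
\begin{enumerate}
\item the parent of each node, if it has one, occurs earlier;
\item each subject is a non-private atom or the object of an earlier node.
\end{enumerate}
Its \emph{trace} is its sequence of prefixes, up to renaming of private atoms. We write $P\simeq Q$ if $P$ and $Q$ have the same traces.

For a non-private atom $x$, an \emph{exploration from $x$} is a run in which each subject is $x$ or the object of an earlier node. Its \emph{shape} is its sequence of prefixes up to any bijective renaming of atoms. The set of these shapes is $\Ex(P,x)$.
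\end{defi}

Traces are the sequences of free and bound outputs of the usual transition system~\cite{SW01}. Hence $\simeq$ contains strong trace equivalence and strong bisimilarity. It contains $\equiv$ because the laws preserve forests. Directly from the definition,
\begin{equation}\label{eq:expl}
\Ex(\pi\cdot P,\pi(x))=\Ex(P,x),\qquad \Ex(\nu y.P,x)=\Ex(P,x)\quad\text{if } y\neq x.
\end{equation}

\subsection{Finite quotients of groups}

A word in the generators of a group \emph{survives} if its image in some finite quotient is not the identity.

\begin{thm}[{\cite{Slo81}; see \cite[Theorem~2.1]{BW15}}]\label{thm:slo}
There is a finitely presented group $G$ for which it is undecidable whether a given word survives.
\end{thm}

Fix such a group. Replace it by $G\times\langle z\mid z^2\rangle$, generated by the pairs $(g,z)$ where $g$ is the identity, a generator, or the inverse of a generator. Survival remains undecidable. Moreover, a surviving word now survives in a finite quotient where no generator is trivial: take the product of any suitable quotient map with the projection onto $\langle z\rangle$.

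Number the generators as $S=\{1,\ldots,k\}$. Each $s\in S$ has an inverse $s^{-1}\in S$. We present $G$ as a monoid by a finite set $\Rel\subseteq S^*$ of relators that contains every $ss^{-1}$.

A \emph{graph} is a finite directed multigraph with edges labelled by natural numbers. Rooted graphs are taken up to isomorphism.

\begin{lem}[Homogeneity]\label{lem:hom}
Let $\mathcal G$ be a set of rooted graphs. Suppose that in each member the root has exactly one outgoing $s$-edge for every $s\in S$, and that moving the root along this edge gives a member of $\mathcal G$. Let $\Gamma\in\mathcal G$ have root $a$, and let $U$ be the set of vertices reachable from $a$ by edges with labels in $S$.
\begin{enumerate}
\item The graph $\Gamma$, rooted at any $x\in U$, belongs to $\mathcal G$. Thus following a word $v\in S^*$ defines a map $x\mapsto x*v$ on $U$.
\item If every relator fixes the root of every member of $\mathcal G$, and $a*w\neq a$, then $w$ survives.
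\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction on the distance from $a$. In part (2), every relator acts as the identity on $U$, by (1). So $G$ acts on the finite set $U$, and $w$ acts non-trivially.
\end{proof}

\section{Unification modulo Scope Extrusion}\label{sec:ext}

In this section we reduce survival of a word $w\in S^*$ to unification. The problem displays a finite fragment of a Cayley graph, and the variable stands for the rest of the graph.

\subsection{Charts and fixed-point constraints}

\begin{defi}[Chart]
A \emph{chart} for $w$ consists of finite sets $B_0\subseteq B$ of atoms, an atom $a\in B_0$, and a map $(x,s)\mapsto x*s$ from $B_0\times S$ to $B$, such that:
\begin{enumerate}
\item the paths that start at $a$ and follow a word of $\Rel\cup\{w\}$ stay in $B_0$ and cover $B_0$;
\item every atom of $B\setminus B_0$ has the form $x*s$;
\item $a*r=a$ for every $r\in\Rel$, and $a*w\neq a$.
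\end{enumerate}
\end{defi}

Up to renaming, $w$ has finitely many charts, and they can be listed effectively. In every chart, $a*s\in B_0$ and $(a*s)*s^{-1}=a$.

Given a chart, choose atoms $c,d\notin B$ and define
\begin{align*}
V_x&=\bar xy_1.\bar xy_2.\cdots.\bar xy_k.0 &&\text{for } x\in B_0,\text{ where } y_s=x*s,\\
N&=\textstyle\prod_{x\in B_0}V_x\ \pp\ \nu a.\nu c.\nu d.X,\\
M_x&=(a\ x)\cdot\nu(B\setminus\{x\}).N &&\text{for } x\in B,\\
t&=\textstyle\prod_{s\in S}\bigl(\bar cc.M_a\pp\bar dd.M_{a*s}\bigr).
\end{align*}
The \emph{constraint of the chart} is $(c\ d)\fixp^? t$. The thread $V_x$ lists the successors of $x$, and $M_x$ is the whole graph rooted at $x$. For every substitution $\theta$, neither $c$ nor $d$ is free in $M_x\theta$. Hence, up to $\alpha$-conversion,
\begin{equation}\label{eq:swapped}
(c\ d)\cdot t\theta=\textstyle\prod_{s\in S}\bigl(\bar dd.M_a\theta\pp\bar cc.M_{a*s}\theta\bigr).
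\end{equation}

\subsection{From finite quotients to solutions and back again}

Let $H$ be a finite quotient of $G$ in which $w$ is not trivial. Regard the elements of $H$ as atoms other than $b,c,d$, with $a$ the identity, and let $g*s$ be the product of $g$ with the image of $s$. The \emph{chart of $H$} takes for $B_0$ the images of the prefixes of the words in $\Rel\cup\{w\}$, and obtains $B$ by adding their successors. For a process $F$ with $\fn(F)\subseteq H$ and for $g\in H$, put
\[
[F,g]=(a\ g)\cdot\nu(H\setminus\{g\}).F .
\]

\begin{lem}[Translation]\label{lem:trans}
If every left multiplication in $H$ fixes $F$ up to the order of its parallel components, then $[F,g]\equiv_0[F,a]$ for all $g\in H$.
\end{lem}

\begin{proof}
Let $\lambda$ be left multiplication by $g$, viewed as a permutation of atoms. By $\Swap$ and the monoid laws, $\lambda\cdot[F,a]\equiv_0\nu(H\setminus\{g\}).F$. Thus $[F,g]\equiv_0((a\ g)\circ\lambda)\cdot[F,a]$. This permutation fixes $a$, which is the only atom that can be free in $[F,a]$.
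\end{proof}

\begin{lem}[Existence of solutions]\label{lem:forward}
If $w$ survives, then the constraint of some chart for $w$ has a solution modulo $\equiv_0$ that contains no replication.
\end{lem}

\begin{proof}
Take the chart of $H$, define $V_g$ for all $g\in H$ as above, and let $F=\prod_{g\in H}V_g$. Put
\[
X\theta=\nu(H\setminus B).\textstyle\prod_{g\in H\setminus B_0}V_g .
\]
If $g*s=a$, then $g$ is the image of the generator $s^{-1}$, so $g\in B_0$. Hence $a$ is not free in $X\theta$, and the three restrictions in front of $X$ are vacuous. By $\Ext$ and $\Swap$, each $M_x\theta$ is congruent to $[F,x]$ under three vacuous restrictions. By Lemma~\ref{lem:trans}, all the $M_x\theta$ are congruent. The result follows from~\eqref{eq:swapped}.
\end{proof}

For the converse, fix a chart and an arbitrary solution $\theta$ of its constraint modulo $\simeq$. In the next three lemmas, explorations are those of $N\theta$.

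\begin{lem}[Inclusion]\label{lem:incl}
$\Ex(N\theta,a*s)\subseteq\Ex(N\theta,a)$ for every $s\in S$.
\end{lem}

\begin{proof}
By~\eqref{eq:expl}, $\Ex(N\theta,x)=\Ex(M_x\theta,a)$. Let $\rho$ be an exploration of $M_{a*s}\theta$ from $a$. Then $\bar dd$ followed by $\rho$ is a run of $t\theta$, so the process~\eqref{eq:swapped} has a run with the same trace. The first node of that run guards a copy of $M_a\theta$. No later node has subject $c$ or $d$, whereas every root of the forest has one of these subjects. All later nodes therefore lie in that copy of $M_a\theta$. They form an exploration from $a$ with the shape of $\rho$.
\end{proof}

The \emph{graph of an exploration} is rooted at the starting atom. It has a $j$-edge from $x$ to $y$ when the $j$-th node with subject $x$ is $\bar xy$. Every vertex is reachable from the root.

Let $\rho$ be an exploration from $a$ and let $s\in S$. Write $\rho^s$ for the sequence formed by the $k$ nodes of $V_{a*s}$, followed by the remaining nodes of $\rho$ in their original order. Since $a$ is an object of $V_{a*s}$, the sequence $\rho^s$ is an exploration from $a*s$. By Lemma~\ref{lem:incl}, \emph{$\rho^s$ has the shape of an exploration from $a$}.

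\begin{lem}[Boundedness]\label{lem:bounded}\leavevmode
\begin{enumerate}
\item In an exploration from $a$, every atom is the subject of at most $k$ nodes.
\item Explorations from $a$ have bounded length.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on the distance from the root to the atom $x$, for all explorations $\rho$ from $a$ at once. Since $a$ is not free in $\nu a.\nu c.\nu d.X\theta$, the only nodes with subject $a$ are the $k$ nodes of $V_a$. This settles distance zero.

Otherwise, a shortest path to $x$ begins with an edge from $a$ to some $a*s$. The exploration $\rho^s$ contains every node of $\rho$, and in its graph $x$ is closer to the root. It has the shape of an exploration from $a$, so the induction hypothesis applies.

(2) Suppose that an exploration from $a$ contains a node in a copy of a replicated process, and take the first such node $\bar xy$. Its ancestors occur earlier, so they lie outside all replications. Its subject $x$ is $a$ or the object of an earlier node, so $x$ is not bound inside the copy. The corresponding nodes in the infinitely many other copies thus have the same ancestors and the same subject. Cut the exploration just before $\bar xy$ and append $k+1$ of these nodes. The result contradicts (1). Hence explorations from $a$ use only the finitely many nodes outside replications.
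\end{proof}

\begin{lem}[Existence of quotients]\label{lem:back}
The word $w$ survives.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of graphs of the longest explorations from $a$, and let $\rho$ be one of these explorations. Suppose that $x\in B_0$ is a vertex of its graph. Then $\rho$ contains all the nodes of $V_x$, since otherwise it could be extended. By Lemma~\ref{lem:bounded}(1), it contains no other node with subject $x$. So $x$ has exactly one outgoing $s$-edge for each $s\in S$, and this edge leads to $x*s$. Following the paths of the chart from $a$, we see that this holds for all $x\in B_0$. In particular, every relator fixes the root and $w$ does not.

It also follows that $\rho^s$ is a rearrangement of $\rho$ that keeps the order of the nodes with any given subject. Its graph is therefore the graph of $\rho$ with the root moved to $a*s$. Moreover, $\rho^s$ has the shape of an exploration from $a$, and this exploration has the maximal length. So the re-rooted graph is in $\mathcal G$, and Lemma~\ref{lem:hom} applies.
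\end{proof}

\begin{thm}[Undecidability]\label{thm:main}
Let $\approx$ be any equivalence on processes with ${\equiv_0}\subseteq{\approx}\subseteq{\simeq}$. It is undecidable whether a constraint $(c\ d)\fixp^? t$ has a solution modulo $\approx$, even if $t$ contains one variable and no replication. The same holds if solutions may not contain replication.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:forward} and~\ref{lem:back}, $w$ survives if and only if the constraint of one of its finitely many charts has a solution modulo $\approx$. This remains true when solutions are required to be free of replication. A decision procedure would contradict Theorem~\ref{thm:slo}.
\end{proof}

\begin{obs}\label{obs:infinite}
Modulo $\equiv_0$ or $\equiv$, some constraints have no finite complete set of solutions $\langle\Upsilon,\sigma\rangle$. The lemmas above hold for any presentation of the stated form. Apply them to $\mathbb Z$, with two mutually inverse generators, with $w$ a generator, and with the chart on five atoms. The cyclic group of order $m\geq5$ gives a solution whose longest explorations from $a$ have $2m$ nodes.

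Now let $\langle\Upsilon,\sigma\rangle$ be a pair whose ground instances are all solutions. Take a longest exploration $\rho$ from $a$ for the instance that sends every variable to $0$. By the proof of Lemma~\ref{lem:back}, each of its atoms is the subject of $k$ nodes. The same $\rho$ is an exploration for every other instance. If an exploration from $a$ for that instance had a node outside $\rho$, the first such node could be appended to $\rho$, contrary to Lemma~\ref{lem:bounded}(1). So each pair accounts for at most one value of $m$.
\end{obs}

\subsection{Problems with two atoms}

The number of atoms in a chart is not bounded independently of $w$. We now show that two atoms suffice if more variables are allowed. In this subsection $L$ is $\{\Swap,\Ext\}$ or $\{\Swap,\Ext,\Gc\}$.

For $i\geq0$ let $e_i(x,y)=\bar xy.\tau.\cdots.\tau.0$, with $i$ prefixes $\tau$. These threads have different forests, so no two are alike. The graph $\gr(P,x)$ has root $x$, and an $i$-edge from $y$ to $y'$ for each thread $e_i(y,y')$ in $\net(P)$. By Lemma~\ref{lem:net}, it depends only on the $\equiv_L$-class of $P$. It also satisfies the two identities in~\eqref{e&#8203;q:expl}.

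Let $f_1,\ldots,f_{2k}$ list the threads $e_s(a,b)$ and $e_s(b,a)$ for $s\in S$. For terms $u,u'$ we define two sets of equations, in which the variables $Z,Z_0,\ldots,Z_{2k}$ are new at each use:
\begin{align*}
\mathrm{Step}_s(u,u'):\quad& u\eqq\nu b.(e_s(a,b)\pp Z),\qquad u'\eqq(a\ b)\cdot\nu a.(e_s(a,b)\pp Z);\\
\mathrm{Star}(u):\quad& u\eqq\nu b.(f_1\pp Z_1),\qquad \nu b.Z_i\eqq\nu b.(f_{i+1}\pp Z_{i+1})\quad(1\leq i<2k),\\
& \nu b.Z_{2k}\eqq\nu a.Z_0 .
\end{align*}

\begin{lem}\label{lem:macros}\leavevmode
\begin{enumerate}
\item If $\theta$ solves $\mathrm{Step}_s(u,u')$, then $\gr(u'\theta,a)$ is obtained from $\gr(u\theta,a)$ by moving the root along an $s$-edge.
\item If $\theta$ solves $\mathrm{Star}(u)$, then the root of $\gr(u\theta,a)$ has one outgoing and one incoming $s$-edge for each $s\in S$, and no other incident edge.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the two graphs are $\gr(P,a)$ and $\gr(P,b)$, where $P=e_s(a,b)\pp Z\theta$. For (2), the last equation shows that $a$ is not free in $\nu b.Z_{2k}\theta$. Reading the other equations backwards, each one adds exactly the edge $f_i$ at the root.
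\end{proof}

\begin{thm}\label{thm:two}
Unification modulo $\equiv_L$ is undecidable for problems with two atoms.
\end{thm}

\begin{proof}
Let $Y$ be a variable and let $Y^*$ be the term $Y\pp e_0(a,a)$. The $0$-loop marks the root. The problem for $w$ consists of:
\begin{enumerate}
\item $\mathrm{Star}(Y)$, and $\mathrm{Step}_s(Y,Y)$ for each $s\in S$;
\item $\mathrm{Step}_{s_i}(Y_{v,i-1},Y_{v,i})$ for each $v=s_1\cdots s_m\in\Rel\cup\{w\}$ and $1\leq i\leq m$, where $Y_{v,0}$ is $Y^*$ and the other $Y_{v,i}$ are new variables;
\item $Y_{r,|r|}\eqq Y^*$ for each $r\in\Rel$, and $\mathrm{Star}(Y_{w,|w|})$.
\end{enumerate}

Suppose that $\theta$ is a solution, and let $\Gamma=\gr(Y\theta,a)$. By (1) and Lemma~\ref{lem:macros}, Lemma~\ref{lem:hom}(1) applies to $\{\Gamma\}$. So no vertex of $U$ has a $0$-edge in $\Gamma$. The graph $\Gamma^*=\gr(Y^*\theta,a)$ is $\Gamma$ with a $0$-loop added at $a$. By (2) and induction on $i$, the graph $\gr(Y_{v,i}\theta,a)$ is $\Gamma^*$ rooted at $a*s_1\cdots s_i$. By (3), $a*r$ carries a $0$-loop and $a*w$ does not. Hence $a*r=a$ and $a*w\neq a$, and $w$ survives by Lemma~\ref{lem:hom}(2).

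Conversely, let $w$ survive in a finite quotient $H$ where no generator is trivial. Put $K=\prod_{g,s}e_s(g,g*s)$ and $K^*=K\pp e_0(a,a)$. Send $Y$ to $[K,a]$, and send $Y_{v,i}$ to $[K^*,a*s_1\cdots s_i]$ for $i\geq1$. By $\Ext$, the term $Y^*$ becomes congruent to $[K^*,a]$.

To instantiate the remaining variables, consider any composition $F$ of edges on $H$, and an edge $f$ of $F$ with different ends $g,g'$. Remove $f$ from $F$, restrict $H\setminus\{g,g'\}$, and rename $g,g'$ to $a,b$. Call the result $Q$, and let $f'$ be $f$ renamed in the same way. Then
\[
\nu b.(f'\pp Q)\equiv_0[F,g],\qquad (a\ b)\cdot\nu a.(f'\pp Q)\equiv_0[F,g'],\qquad \nu b.Q\equiv_0[F-f,g].
\]
The first two identities solve every $\mathrm{Step}$, using Lemma~\ref{lem:trans} for those in (1). The first and third solve $\mathrm{Star}$ at an unmarked vertex: remove its $2k$ edges one at a time, and send $Z_0$ to $(a\ b)\cdot Z_{2k}\theta$. The vertex $a*w$ is unmarked, and the equations for the relators hold because $a*r=a$.
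\end{proof}

\subsection{Recursive let and first-order formulas}\label{sec:other}

Consider expressions built from atoms, abstractions, function symbols, and
\[
\mathsf{letrec}\ x_1=t_1;\ldots;x_m=t_m\ \mathsf{in}\ t,
\]
where the $x_i$ are distinct and are bound in all the $t_j$ and in $t$. As in~\cite{SKLV16}, expressions are identified up to $\alpha$-conversion and the order of bindings. An \emph{environment variable} $E$ stands for a list of bindings. It is substituted with capture, and a solution must produce well-formed expressions.

\begin{thm}
Unification for recursive let is undecidable, even for problems whose only variable is one environment variable.
\end{thm}

\begin{proof}
Given a chart, let $W$ consist of the bindings $x=\mathsf f(x*1,\ldots,x*k)$ for $x\in B_0$. Take the equations
\[
\mathsf{letrec}\ W;E\ \mathsf{in}\ a\ \ \eqq\ \ \mathsf{letrec}\ W;E\ \mathsf{in}\ a*s\qquad(s\in S).
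\]
For the chart of a finite quotient $H$, let $E$ supply the corresponding bindings for $H\setminus B_0$. Left multiplication by $a*s$ then renames one side into the other.

Conversely, take a solution. Let $\Gamma$ have an $s$-edge from $x$ to $y_s$, for each $s\in S$, whenever the instance of $W;E$ has a binding $x=\mathsf f(y_1,\ldots,y_k)$ whose arguments are atoms. Each atom has at most one binding. The $s$-th equation provides a permutation of the bound atoms that preserves the environment and sends $a$ to $a*s$. This induces an automorphism of $\Gamma$. The paths of the chart are paths of $\Gamma$, so $w$ survives by Lemma~\ref{lem:hom}. We conclude as in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Unification of first-order formulas with one formula variable is undecidable modulo $\alpha$-conversion, the commutative monoid laws for $(\wedge,\top)$, and the laws $\Swap$ and $\Ext$ for $\exists$ and $\wedge$.
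\end{corollary}

\begin{proof}
Read $\pp$, $0$ and $\nu$ as $\wedge$, $\top$ and $\exists$. Replace $V_x$ by an atomic formula $R(x,x*1,\ldots,x*k)$, and use the equations $M_a\eqq M_{a*s}$. The proof of Lemma~\ref{lem:forward} is unchanged.

Conversely, as in Lemma~\ref{lem:net}, the laws preserve the multiset of top-level atomic conjuncts up to renaming of quantified atoms. The conjuncts $R(x,y_1,\ldots,y_k)$ of $N\theta$ define a graph $\Gamma$ as in the previous proof, and exactly one of them has $x=a$. The equations say that $\Gamma$ rooted at $a$ is isomorphic to $\Gamma$ rooted at $a*s$. Lemma~\ref{lem:hom} applies.
\end{proof}

\section{Unification modulo Replication}\label{sec:rep}

Replication is a second, independent cause of undecidability, because it can express multiplication. Let $p=\tau.0$ and $q=\tau.\tau.0$. We write nets additively.

\begin{lem}[Absorption]\label{lem:abs}
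Suppose that $\net(R)$ consists of copies of $p$ and $q$. If ${!R}\pp P\equiv{!R}$, then $\net(P)=m\cdot\net(R)$ for some $m\geq0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:net}, every process congruent to $R$ has the same net as $R$. The only replication in a net of the form ${!R}+m\cdot\net(R)$ is $!R$. So an unfolding or an inverse unfolding leads to another net of this form. Apply Lemma~\ref{lem:net} to $!R$ and ${!R}\pp P$.
\end{proof}

\begin{thm}\label{thm:rep}
If $\Rep\in L$, then unification modulo $\equiv_L$ is undecidable, even for problems without atoms.
\end{thm}

\begin{proof}
It is undecidable whether a finite system of equations of the forms $z_i=1$, $z_i+z_j=z_l$ and $z_iz_j=z_l$ has a solution in $\mathbb N$~\cite{Mat70}. For each unknown $z_i$ take variables $X_i,Y_i$ and the equations
\[
{!p}\pp X_i\eqq{!p},\qquad {!q}\pp Y_i\eqq{!q},\qquad {!(p\pp q)}\pp X_i\pp Y_i\eqq{!(p\pp q)}.
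\]
Translate the three forms of equation, respectively, into
\[
X_i\eqq p,\qquad X_i\pp X_j\eqq X_l,\qquad {!(X_i\pp q)}\pp X_l\pp Y_j\eqq{!(X_i\pp q)}.
\]
Given a solution $(n_i)$ of the system, send $X_i$ to $n_i$ copies of $p$ and $Y_i$ to $n_i$ copies of $q$. All equations then follow from $\Rep$ and the monoid laws.

Conversely, let $\theta$ be a solution modulo $\equiv_L$, and hence modulo $\equiv$. By Lemma~\ref{lem:abs}, the first group of equations gives $\net(X_i\theta)=n_ip$ and $\net(Y_i\theta)=n_iq$ for some $n_i\in\mathbb N$. The equations $z_i=1$ and $z_i+z_j=z_l$ hold for $(n_i)$ by Lemma~\ref{lem:net}. For a product, Lemma~\ref{lem:abs} gives $n_lp+n_jq=m(n_ip+q)$. So $m=n_j$ and $n_l=n_in_j$.
\end{proof}

\section{Decidable Theories}\label{sec:dec}

In Sections~\ref{sec:nf} and~\ref{sec:small}, $L$ does not contain $\Rep$, and contains at most one of $\Swap$ and $\Ext$. We show that a solvable problem has a solution whose size is bounded apart from multiplicities. The multiplicities are then found by linear arithmetic.

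\subsection{Normal forms}\label{sec:nf}

\begin{defi}[Primes]
A \emph{normal form} is a parallel composition of zero or more primes. A \emph{prime} $C[P]$ is a \emph{head} $C$ applied to a normal form $P$, its \emph{body}. The head is a prefix, the symbol $!$, or a non-empty sequence of restrictions. In the last case we require the following.
\begin{enumerate}
\item If $\Swap\notin L$, there is exactly one restriction. If $\Swap\in L$, the prime is called a \emph{block}, and its body is not a single block.
\item If $\Ext\in L$, the restricted atom is free in every prime of the body.
\item If $\Gc\in L$, the body is not $0$.
\end{enumerate}
Normal forms are identified up to $\alpha$-conversion, the order of primes, and the order of restrictions in a head. We write $P^x$ for the composition of the primes of $P$ in which $x$ is free, and $P^{-x}$ for the composition of the others.
\end{defi}

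\begin{lem}[Normal forms]\label{lem:nf}
Every process is $\equiv_L$-congruent to exactly one normal form.
\end{lem}

\begin{proof}
We interpret the constructors on normal forms. Parallel composition is multiset union, and prefixes and $!$ form new primes. The restriction of $x$ in $P$ is:
\begin{itemize}
\item $(\nu x.P^x)\pp P^{-x}$, if $\Ext\in L$;
\item $P$ with $\nu x$ added to its head, if $\Swap\in L$ and $P$ is a block;
\item the prime $\nu x.P$ otherwise.
\end{itemize}
If $\Gc\in L$, a resulting prime $\nu x.0$ is discarded. These operations satisfy $\alpha$-conversion, the monoid laws and the laws in $L$. So congruent processes have the same value. Each process is congruent to its value, and each normal form is its own value.
\end{proof}

From now on we identify processes with their normal forms.

\subsection{Bounding solutions}\label{sec:small}

A \emph{scheme} is written like a normal form, except that each prime carries a multiplicity. A multiplicity is either $1$ or a parameter that ranges over the integers $\geq2$.

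\begin{lem}[Small solutions]\label{lem:small}
From a problem with set of atoms $A$, one can compute a bound with the following property. If the problem is solvable modulo $\equiv_L$, then it has a solution whose values are instances of schemes of at most that size, with free atoms in $A$.
\end{lem}

\begin{proof}
Let $\theta$ be a solution, and let $n$ be the number of subterms of the problem, counting its variables as subterms. Let $\mathcal V$ consist of the processes $P=\pi\cdot u\theta$, for $u$ a subterm and $\pi\in\Sym(A)$, together with the processes $P^x$ for $x\in A$. This set is closed under $\Sym(A)$ and has at most $n(|A|+1)\,|A|!$ elements.

The \emph{length} of a block is the number of restrictions in its head. Let $\Lambda$ be the set of lengths of those values $u\theta$ that are blocks. Let $g\leq n+1$ be the least positive integer outside $\Lambda$, and put $\kappa(m)=|\{l\in\Lambda : l\leq m\}|$.

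Call a prime \emph{visible} if it can be written as $C[P]$ so that:
\begin{itemize}
\item $P\in\mathcal V$;
\item the free atoms of $C$, and the free atoms of $P$ that $C$ binds, belong to $A$;
\item if the prime is a block, its length is less than $g$.
\end{itemize}
The visible primes are closed under $\Sym(A)$, and their number has a computable bound. By induction on depth, define a map $h$ that preserves $0$ and $\pp$ and acts on a prime $Q$ by
\[
h(Q)=\begin{cases}
C[h(P)] & \text{if $Q=C[P]$ is visible, written as above},\\
\tau.0\text{ under $\kappa(m)$ vacuous restrictions} & \text{if $Q$ is an invisible block of length $m$},\\
\tau.\prod_{x\in\fn(Q)\cap A}\bar xx.0 & \text{otherwise}.
\end{cases}
\]

\medskip\noindent\emph{Step 1: properties of $h$.}
Simultaneously with the definition, we show that $h$ is well defined, commutes with $\Sym(A)$, sends primes to primes, and satisfies $\fn(h(P))\subseteq\fn(P)\cap A$, with equality if $\Swap\notin L$.

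Suppose that $C[P]=C'[P']$ are two ways of writing a visible prime as above. Then $P'$ is obtained from $P$ by a bijective renaming of the atoms bound by the heads. These atoms are in $A$. So the renaming extends to some $\pi\in\Sym(A)$ that fixes the other free atoms of $P$. We have $P'=\pi\cdot P$, and $C[R]=C'[\pi\cdot R]$ whenever $\fn(R)\subseteq\fn(P)$. By induction,
\[
C'[h(P')]=C'[\pi\cdot h(P)]=C[h(P)].
\]
Thus $h$ is well defined. Equivariance and the statement on free atoms follow from each of the three clauses. Finally, $C[h(P)]$ is a prime. Indeed, $h(P)=0$ only if $P=0$; and if $\Ext\in L$, then $h$ preserves the free atoms in $A$ of each prime of $P$.

\medskip\noindent\emph{Step 2: $h$ preserves the solution.}
Put $X\theta'=h(X\theta)$. We show that $u\theta'=h(u\theta)$ for every subterm $u$, by induction on $u$. For a suspension this is equivariance. It is immediate for $0$ and $\pp$. For a prefix or $!$ it holds because the resulting prime is visible.

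For a subterm $\nu x.u$, let $P=u\theta$. We need $h(\nu x.P)=\nu x.h(P)$.
\begin{enumerate}
\item Let $\Ext\in L$. The prime $\nu x.P^x$ is visible, unless $\Gc$ discards it. Step 1 gives $h(P^x)=h(P)^x$ and $h(P^{-x})=h(P)^{-x}$, and the claim follows.
\item Let $\Ext\notin L$, and suppose that $P$ is not a block. Then $\nu x.P$ is a visible prime with body $P$, unless $P=0$ and $\Gc$ applies. The claim follows in both cases.
\item Let $P$ be a visible block of length $m$. Both $m$ and $m+1$ belong to $\Lambda$, and $m<g$, so $m+1<g$. Hence $\nu x.P$ is visible, with the same body and one more restriction, and the claim follows.
\item Let $P$ be an invisible block of length $m$. Then $\nu x.P$ is also invisible. Suppose otherwise that $\nu x.P=C[R]$ is written as above. Then $P$ arises from $C[R]$ by deleting one restriction and, if this restriction binds some $y\in\fn(R)$, applying $(x\ y)$. Since $x,y\in A$, the block $P$ would be visible. Finally, $m+1\in\Lambda$ gives $\kappa(m+1)=\kappa(m)+1$, which proves the claim.
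\end{enumerate}
Hence $\theta'$ is a solution.

\medskip\noindent\emph{Step 3: the bound.}
On invisible primes, $h$ takes at most $2^{|A|}+n+1$ values, all of bounded size. So $h$ takes a bounded number of values on primes altogether. In each $h(P)$, collect equal primes and record their multiplicities. This bounds the branching of the resulting scheme. Along a branch of the recursion that defines $h$, the visible primes have decreasing depth and are therefore distinct. This bounds the depth of the scheme. All these bounds are computable from the problem.
\end{proof}

\begin{thm}[Decidability]\label{thm:dec}
If $\Rep\notin L$ and $\{\Swap,\Ext\}\not\subseteq L$, then unification modulo $\equiv_L$ is decidable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:small}, it suffices to test finitely many assignments of schemes to variables, in which all the parameters are distinct. Fix one. The operations in Lemma~\ref{lem:nf} inspect only the free atoms of primes, whether a normal form is $0$, and whether it is a single block. None of this depends on the values of the parameters. So both sides of each equation can be normalised to schemes.

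Equality of two schemes is an effectively computable Boolean combination of linear equations in the parameters. We show this by induction on depth. Two primes are equal exactly when their heads match and their bodies are equal after one of finitely many renamings of the bound atoms. Two compositions $\prod_i m_iQ_i$ and $\prod_j m'_jQ'_j$ are equal exactly when, for each $Q$ among the $Q_i$ and $Q'_j$,
\[
\sum_{i\,:\,Q_i=Q}m_i=\sum_{j\,:\,Q'_j=Q}m'_j .
\]
A case distinction on the equalities between primes makes these conditions linear. Satisfiability of the resulting formula is decidable in Presburger arithmetic.
\end{proof}

\subsection{The classification}

It remains to show that Theorem~\ref{thm:two} uses the least possible number of atoms.

\begin{proposition}\label{prop:one}
Let $L$ be $\{\Swap,\Ext\}$ or $\{\Swap,\Ext,\Gc\}$, and let $L'=L\setminus\{\Swap\}$. A problem with at most one atom is solvable modulo $\equiv_L$ if and only if it is solvable modulo $\equiv_{L'}$.
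\end{proposition}

\begin{proof}
One direction is immediate. For the other, let $a$ be the only possible atom of the problem, and let $\theta$ be a solution modulo $\equiv_L$. All permutations in the problem are trivial.

In a process, replace by $0$ every subterm $\alpha.P$ whose prefix contains an occurrence of an atom other than $a$ that is free in the whole process. This operation preserves $\equiv_L$ and commutes with the constructors of the problem. We may therefore assume that $\fn(X\theta)\subseteq\{a\}$ for all $X$.

Define a map $f$ that sends every thread with two or more free atoms to $0$, and otherwise commutes with all constructors. We claim that $P\equiv_L Q$ implies $f(P)\equiv_{L'}f(Q)$. Congruent processes have the same free atoms, and $f$ is equivariant and creates no free atoms. So only $\Swap$ needs attention.

By induction on $P$, using $\Ext$, the process $f(P)$ is $\equiv_{L'}$-congruent to a composition of processes with at most one free atom each. For $x\neq y$, write it as $P_x\pp P_y\pp P'$, where $P_x$ collects the components with $x$ free and $P_y$ those with $y$ free. Then both $\nu x.\nu y.f(P)$ and $\nu y.\nu x.f(P)$ are congruent to $\nu x.P_x\pp\nu y.P_y\pp P'$. This proves the claim.

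Every value $u\theta$ of a subterm has at most one free atom. So $f$ commutes with all the constructors used in the problem, and $X\mapsto f(X\theta)$ is a solution modulo $\equiv_{L'}$.
\end{proof}

\begin{thm}[Classification]\label{thm:class}
Let $L\subseteq\{\Swap,\Ext,\Gc,\Rep\}$.
\begin{enumerate}
\item If $\Rep\in L$, unification modulo $\equiv_L$ is undecidable, even without atoms.
\item If $\Rep\notin L$ and $\{\Swap,\Ext\}\subseteq L$, it is decidable for problems with at most one atom. It is undecidable for problems with two atoms, and for problems with one variable.
\item In the six remaining cases it is decidable.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem~\ref{thm:rep} and part (3) is Theorem~\ref{thm:dec}. Part (2) follows from Proposition~\ref{prop:one} with Theorem~\ref{thm:dec}, and from Theorems~\ref{thm:two} and~\ref{thm:main}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}\label{sec:concl}

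Fixed-point constraints give finite descriptions of solutions modulo commutativity, but no algorithm can solve them modulo structural congruence. Commutation of restrictions and scope extrusion each leave unification decidable. Together they allow a constraint to describe the finite quotients of a finitely presented group. Adding laws does not help as long as sequences of outputs are preserved. A complete unification algorithm for these languages must therefore restrict either the laws or the problems.

Several questions remain open. We have not determined the complexity of the decidable cases. Our reductions use one variable or two atoms, but not both at once, and Theorem~\ref{thm:main} does not cover equivalences that ignore internal steps. Two restrictions seem worth studying: problems in which every variable occurs at most twice, and solutions with a bounded nesting depth of restrictions.

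\end{document}
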